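\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Long-range divisible sandpiles]{Universality and sharp rates in the scaling limit of long-range divisible sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divisible sandpiles on $\frac1n\Z^d$ with arbitrary jumps. We prove that a nontrivial scaling limit exists exactly when the underlying random walk converges to a L\'evy process, and that the final distribution then converges strongly in $L^1$. For truncated or untruncated $\alpha$-stable jumps, $0<\alpha<2$, we find the optimal rates. The odometer converges uniformly at rate $n^{-1-\alpha/2}$ if the walk is calibrated, and at rate $n^{-\min\{2-\alpha,1+\alpha/2\}}$ if it is not. This settles a conjecture of Fr\'ometa and Jara: its part on the final distribution is true, and its part on the odometer is false.
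\end{abstract}

\maketitle

\section{Introduction}

The divisible sandpile was introduced by Levine and Peres \cite{LP1} as a relative, with continuous mass, of the Abelian sandpile of \cite{BTW}. Each site of a lattice carries some mass. A site with more than one unit topples: one unit stays, and the surplus is sent to other sites according to the step distribution of a random walk. Repeated topplings produce a final distribution bounded by one. The mass that each site has emitted along the way is the odometer function, and it solves a discrete obstacle problem.

For the simple random walk, Levine and Peres \cite{LP2} showed that the rescaled odometer converges to the solution of an obstacle problem for the Laplacian. Lucas \cite{Lucas} treated a walk with drift, and \cite{FHKS} treats the Sierpi\'nski gasket. Random initial masses form a separate subject; see \cite{CJR} for long-range jumps and \cite{BP,BPS} for recent results.

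The work closest to ours is that of Fr\'ometa and Jara \cite{FJ}. They take $d=2$, truncated $\alpha$-stable jumps with $1<\alpha<2$, and an initial density in $C_c^2$. They prove weak-$*$ convergence of the final distribution and uniform convergence of the odometer, without stating a rate \cite[Theorems 1.2 and 1.3]{FJ}. Their proof rests on an expansion of the Green's function, and it requires the walk to be \emph{calibrated} by a specific nearest-neighbor term. They conjectured that the weak-$*$ convergence survives without calibration, but that the uniform convergence of the odometer does not.

We show that both convergences hold without calibration. In fact Theorem \ref{thm:general} needs only the convergence of the walk, in any dimension, and this hypothesis is also necessary. Calibration affects the speed of convergence, which we determine in Theorems \ref{thm:odometer} and \ref{thm:final} for all $d\ge1$ and $0<\alpha<2$.

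Green's functions are not used. The proof of Theorem \ref{thm:general} combines a compactly supported barrier, available for every L\'evy generator, with familiar tools. These are comparison and compactness for monotone schemes \cite{BS,PS}, and the $L^1$ contraction given by Kato's inequality \cite{BrSt}, which is applied to discretized L\'evy operators in \cite{dTEJ}.

Theorem \ref{thm:odometer} is also an error estimate for a finite difference scheme for the fractional obstacle problem. Such schemes are studied in \cite{HWZ,HO}, and \cite{BNST} proves pointwise rates for a two-scale scheme in bounded domains. The solution is only $C^{1,\alpha/2}$ \cite{CSS}, so its consistency error near the free boundary has order $n^{-(1-\alpha/2)}$. Inserting this in the maximum principle loses a factor $n^\alpha$. We avoid the loss by correcting the solution with a Fourier multiplier, which plays the role of the elliptic projection in finite element theory (see \cite{NOS}). The remaining error is absorbed by a barrier modelled on the indicator barriers of \cite{BNST,HW}. The upper bounds need no regularity of the free boundary. To our knowledge the order $n^{-1-\alpha/2}$ is new in the numerical setting as well.

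\subsection{Notations and the model}

We write $h=1/n$, $Q=(-\frac12,\frac12]^d$, $B_R=B(0,R)$ and $\hat f(\theta)=\int f(x)e^{-i\theta\cdot x}dx$. As in \cite{FJ}, $f^{::}$ is the restriction to $h\Z^d$ of a function on $\R^d$. For a lattice function $f$, the step function $f^\square$ equals $f(x)$ on $x+hQ$. We fix an even mollifier $\phi\in C_c^\infty(B_1)$ that is nonnegative, has integral one and is maximal at $0$. For convolution kernels we use the notation $\phi_t=t^{-d}\phi(\cdot/t)$. The constants $c,C>0$ never depend on $n$, and all estimates are for large $n$.

Let $J_n$ be a nonzero finite measure on $h\Z^d\setminus\{0\}$, with total mass $a_n$. Start from a finitely supported $\rho_n\ge0$ on $h\Z^d$. Toppling $x$ sends the fraction $J_n(y)/a_n$ of its surplus, if any, to $x+y$. We topple along a sequence in which every site occurs infinitely often. The \emph{odometer} $u_n$ is the total emitted mass divided by $a_n$, and the \emph{final distribution} is
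\[
\nu_n=\rho_n+L_nu_n,\qquad L_nf(x)=\sum_yJ_n(y)\big(f(x-y)-f(x)\big).
\]
Both are well defined by Proposition \ref{prop:exist}. We also let $L_n$ act on functions on $\R^d$, where it is the Fourier multiplier $-\psi_n$ with
\[
\psi_n(\theta)=\sum_yJ_n(y)(1-e^{-i\theta\cdot y}).
\]

\subsection{Scaling procedure}

Our general hypothesis is
\begin{equation}\label{H}
\psi_n\to\psi\text{ pointwise, where $\psi$ is continuous and }\psi\not\equiv0.
\end{equation}
It says that the continuous-time walk with jump rates $J_n$ converges in law to a nonzero L\'evy process. That process may be asymmetric or degenerate. Let $L$ be the L\'evy generator with multiplier $-\psi$. Under \eqref{H} the convergence is locally uniform and $|\psi_n(\theta)|\le C(1+|\theta|^2)$. Hence $L_nf\to Lf$ uniformly for $f\in C_c^\infty$, and the same holds for the adjoints.

The \emph{$\alpha$-stable sandpile} has parameters $\alpha\in(0,2)$, $r\ge0$, $M\in(0,\infty]$, and numbers $k_n\ge0$ with $k_n=k+O(n^{-\alpha})$. Its rates are, for $z\in\Z^d\setminus\{0\}$,
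\begin{equation}\label{stable}
J_n(hz)=n^\alpha\Big(k_n\mathbf 1_{\{|z|=1\}}+\frac{|(z+Q)\cap(B_{Mn}\setminus B_r)|}{|z|^{d+\alpha}}\Big).
\end{equation}
It satisfies \eqref{H} with
\[
Lf(x)=\mathrm{p.v.}\int_{B_M}\frac{f(x+y)-f(x)}{|y|^{d+\alpha}}\,dy.
\]
Lemma \ref{lem:symbol} defines a constant $k_*=k_*(d,\alpha,r)$. We put $b=k-k_*$ and call the sandpile \emph{calibrated} if $b=0$. By Lemma \ref{lem:tail},
\begin{equation}\label{consistency}
L_nf=Lf+b\,h^{2-\alpha}\Delta f+O(h^{1+\alpha/2})\quad\text{uniformly, for }f\in C_c^\infty.
\end{equation}

\subsection{Main results}

Let $\rho\ge0$ be bounded and compactly supported. Call a bounded function $f\ge0$ \emph{stabilizing} if $\rho+Lf\le1$ in the sense of distributions. The \emph{limiting odometer} $u$ is the almost everywhere smallest stabilizing function. Its existence is part of our first result.

\begin{theorem}\label{thm:general}
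Assume \eqref{H}, and let $\rho_n^\square\to\rho$ in $L^1(\R^d)$.
\begin{enumerate}
\item[(i)] $\nu_n^\square$ converges in $L^1$ to a function $\nu$ that depends only on $\rho$ and $L$.
\item[(ii)] Suppose the $\rho_n^\square$ are uniformly bounded and supported in a fixed ball. Then so are the $u_n^\square$, and $u_n^\square\to u$ in $L^1$. Moreover $\nu=\rho+Lu$, and $\nu=1$ almost everywhere on $\{u>0\}$.
\item[(iii)] In {\rm(ii)}, $u$ is continuous and $u_n^\square\to u$ uniformly, provided either that $\rho$ is continuous and $\rho_n^\square\to\rho$ uniformly, or that
\begin{equation}\label{HK}
H(t):=\limsup_{n}\int_{[-\pi n,\pi n]^d}e^{-t\,\mathrm{Re}\,\psi_n(\theta)}d\theta<\infty\quad\text{for all }t>0.
\end{equation}
\end{enumerate}
Conversely, let the $J_n$ be arbitrary. Suppose that for one $\rho\in C_c$, with $\rho_n=\rho^{::}$, the $u_n^\square$ converge uniformly to a nonzero function and the $\nu_n^\square$ converge in $L^1$. Then \eqref{H} holds.
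\end{theorem}

Every $\alpha$-stable sandpile satisfies \eqref{HK}. For these sandpiles define
\[
\eps_n=\begin{cases}n^{-(2-\alpha)}&\text{if }b\ne0,\ \alpha>\frac23,\\ n^{-(1+\alpha/2)}&\text{otherwise,}\end{cases}
\qquad
\eps_n'=\begin{cases}n^{-(2-\alpha)}&\text{if }b\ne0,\ \alpha>1,\\ n^{-1}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:odometer}
Consider an $\alpha$-stable sandpile with $\rho\in C_c^{1,\alpha/2}(\R^d)$ and $\rho_n=\rho^{::}$. Then
\[
\max_{h\Z^d}|u_n-u|\le C\eps_n.
\]
The rate is optimal for every choice of the parameters. If $b\ne0$ and $\alpha>\frac23$, then $\max|u_n-u|\ge c\,\eps_n$ for every such $\rho$ with $\max\rho>1$. In the remaining cases there is $\rho\in C_c^\infty$ with $\limsup_n\eps_n^{-1}\max|u_n-u|>0$.
\end{theorem}

\begin{theorem}\label{thm:final}
Consider an $\alpha$-stable sandpile.
\begin{enumerate}
\item[(i)] Let $\rho$ be bounded, compactly supported and of bounded variation, and let $\|\rho_n^\square-\rho\|_1\le C/n$. If $\alpha=1$ and $b\neq0$, assume also $\rho\in C^2$. Then $\|\nu_n^\square-\nu\|_1\le C\eps_n'$.
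\item[(ii)] In the setting of Theorem \ref{thm:odometer}, $\|\nu_n^\square-\nu\|_\infty\le C\eps_n^{(2-\alpha)/(2+\alpha)}$.
\item[(iii)] In the setting of Theorem \ref{thm:odometer}, $\|\nu_n^\square-\nu\|_1\ge c\,\eps_n'$ whenever $0<\diam\supp u<2M$. There is $\rho\in C_c^\infty$ with this property for which also $\|\nu_n^\square-\nu\|_\infty\ge c\,n^{-(1-\alpha/2)}$.
\end{enumerate}
\end{theorem}

Thus (i) is always optimal, and (ii) is optimal if $b=0$ or $\alpha\le\frac23$. We do not claim that (ii) is optimal in the other cases. We also do not treat singular initial measures.

The model of \cite{FJ} is \eqref{stable} with $d=2$, $1<\alpha<2$, $M<\infty$ and $r$ large. Its generator is $c_nL_n$, where $c_n=n^\alpha/a_n=c_\infty+O(n^{-\alpha})$. So the odometers of \cite{FJ}, normalized by their equation for $\nu_n$, are $u_n/c_n$ and $u/c_\infty$. Their $k_n$ is chosen so that $L_n|x|^2=L|x|^2$, and it converges to a positive limit at rate $n^{-\alpha}$ (see \cite[Lemmas 4.1, 4.2]{FJ} and their proofs). Applying \eqref{consistency} to a function equal to $|x|^2$ on $B_{M+1}$ shows that this limit is $k_*$. The noncalibrated model $k_n=0$ therefore has $b\neq0$, and the theorems above answer the conjecture.

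\begin{corollary}
In the setting of \cite{FJ}, let $\rho\in C_c^2$ with $\max\rho>1$. Without calibration, the final distribution converges uniformly and in $L^1$, and $\max|u_n/c_n-u/c_\infty|$ has exact order $n^{-(2-\alpha)}$. With calibration, this error is $O(n^{-\alpha})$.
\end{corollary}

\subsection{Organization of the paper}

Section \ref{sec:exist} constructs the odometer and proves its stability. Section \ref{sec:estimates} states the estimates needed for stable jumps. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Section \ref{sec:reg} concerns the regularity of the limit. The upper bounds of Theorems \ref{thm:odometer} and \ref{thm:final} are proved in Sections \ref{sec:odo} and \ref{sec:fin}, and the lower bounds in Section \ref{sec:opt}. Section \ref{sec:proofs} proves the estimates of Section \ref{sec:estimates}.

\section{Existence and stability of the odometer function}\label{sec:exist}

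We begin with the barrier that confines the topplings.

\begin{lemma}\label{lem:barrier}
Let $L\ne0$ be a L\'evy generator and let $R,\Lambda>0$. There is a nonnegative $W\in C_c^\infty$ with $LW\le\frac12$ in $\R^d$ and $LW\le-\Lambda$ in $B_R$.
\end{lemma}

\begin{proof}
Write
\[
Lf=\tfrac12\mathrm{tr}(\Sigma D^2f)+p\cdot\nabla f+\int\big(f(\cdot+y)-f-y\cdot\nabla f\,\mathbf 1_{\{|y|\le1\}}\big)\Pi(dy),
\]
and put $q=\mathrm{tr}\,\Sigma+\int\min\{1,|y|^2\}\Pi(dy)$. Then $q+|p|>0$. Fix a nonnegative $\Phi\in C_c^\infty$ that equals $4-|x|^2$ in $B_{3/2}$ and is at most $7/4$ elsewhere. Then $|L\Phi|\le C(d)(q+|p|)$.

Let $|x|\le\frac14$. The integrand in $L\Phi(x)$ equals $-|y|^2$ for $|y|\le1$ and is at most $-\frac12$ for $|y|>1$. So $L\Phi(x)\le-q/2-2p\cdot x$. Writing $p=|p|e$ with $|e|=1$, we get $L\Phi\le-(q+|p|)/8$ in $B(e/8,1/16)$.

Now translate and normalize $\Phi$, and apply this construction to the dilations of $L$, which are again L\'evy generators. For every radius $R'$ we obtain a nonnegative $w\in C_c^\infty$ with $Lw\le-1$ in $B_{R'}$ and $Lw\le C_0$ in $\R^d$, where $C_0$ depends only on $d$.

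Since $Lw$ vanishes at infinity, we can choose inductively radii $R=R_1<R_2<\cdots$ and corresponding functions $w_j$ with $|Lw_j|\le2^{-j}$ outside $B_{R_{j+1}}$. For each $x$, at most one $j$ satisfies $R_j\le|x|<R_{j+1}$. Hence $\sum_{j\le N}Lw_j$ is at most $C_0+1$ everywhere and at most $-N$ in $B_R$. Take $W=(2C_0+2)^{-1}\sum_{j\le N}w_j$ with $N$ large.
\end{proof}

We use the following maximum principle. \emph{If $f$ is bounded on $h\Z^d$, the set $\{f>0\}$ is finite, and $L_nf\ge0$ on this set, then $f\le0$.} Otherwise the finite set of maximum points would be invariant under $x\mapsto x-y$ for each $y$ with $J_n(y)>0$. The next proposition is the usual least action argument, as in \cite{LP2}.

\begin{proposition}\label{prop:exist}
The toppling procedure converges, and its limit does not depend on the order of the topplings. The odometer is finitely supported, $0\le\nu_n\le1$, and $\nu_n=1$ on $\{u_n>0\}$. For a bounded function $f$:
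\begin{enumerate}
\item[(a)] if $f\ge0$ and $\rho_n+L_nf\le1$ on $\{u_n>0\}$, then $u_n\le f$;
\item[(b)] if $\{f>0\}$ is finite and $\rho_n+L_nf\ge1$ on this set, then $f\le u_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:barrier}, applied to $L_n$, gives a finitely supported $W\ge0$ with $\rho_n+L_nW\le1$. If $v$ is the current odometer, a nontrivial toppling at $x$ raises $v(x)$ to $a_n^{-1}(\rho_n-1+J_n*v)(x)$. By induction $v\le W$ at all times, so $v$ converges. Each site has mass at most one infinitely often, and a site that has emitted mass keeps at least one unit. This gives the properties of $\nu_n$.

The maximum principle applied to $u_n-f$ and to $f-u_n$ gives (a) and (b). By (a), any two limits coincide.
\end{proof}

Call a triple $(\rho,u,\nu)$ of bounded integrable functions on $\R^d$ an \emph{$L_n$-solution} if $u\ge0$, $\nu=\rho+L_nu\le1$, and $\nu=1$ on $\{u>0\}$. Here $\rho$ may change sign. The triple $(\rho_n^\square,u_n^\square,\nu_n^\square)$ and all its translates are $L_n$-solutions.

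\begin{lemma}\label{lem:stability}
Let $(\rho,u,\nu)$ and $(\rho',u',\nu')$ be $L_n$-solutions.
\begin{enumerate}
\item[(a)] $\|\nu-\nu'\|_1\le\|\rho-\rho'\|_1$.
\item[(b)] Suppose that $u,u'$ vanish outside a ball $\Omega$ centered at $0$, and that $W\ge0$ is bounded with $L_nW\le-1$ in $\Omega$. Then $\|u-u'\|_p\le\|W\|_\infty\|\rho-\rho'\|_p$ for $p=1,\infty$.
\item[(c)] If the solutions are step functions, then for $t>0$
\[
\|u-u'\|_\infty\le t\|\rho-\rho'\|_\infty+\|u-u'\|_1\int_{[-\pi n,\pi n]^d}e^{-t\,\mathrm{Re}\,\psi_n}d\theta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the sign of $u-u'$ where $u\ne u'$, and the sign of $\nu-\nu'$ elsewhere. If $u>u'$ then $\nu=1\ge\nu'$, and symmetrically. So $\sigma(\nu-\nu')=|\nu-\nu'|$. Put $w=|u-u'|$. Since $\sigma(u-u')=w$ and $|\sigma|\le1$, we have $\sigma L_n(u-u')\le L_nw$. Therefore
\[
|\nu-\nu'|\le|\rho-\rho'|+L_nw.
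\]
Integration gives (a). Integration against $W(-x)$ gives (b) for $p=1$. For $p=\infty$, apply the maximum principle to $w-\|\rho-\rho'\|_\infty W$ on each translate of the lattice. For (c), write $w=e^{tL_n}w-\int_0^te^{\tau L_n}L_nw\,d\tau$ and bound the transition probabilities by Fourier inversion.
\end{proof}

\section{Analytical estimates}\label{sec:estimates}

This section concerns the $\alpha$-stable sandpile. From now on $s=\alpha/2$. Since $J_n(y)\le Ch^d|y|^{-d-\alpha}$, we have
\begin{equation}\label{moments}
a_n\le Ch^{-\alpha},\qquad\sum_yJ_n(y)\min\{1,|y|^2/t^2\}\le Ct^{-\alpha}\quad(t\ge h).
\end{equation}
Let $A$ be the operator $L$ with $M=\infty$. Its multiplier is $-c_\alpha|\theta|^\alpha$, with $c_\alpha>0$. Let $A_n$ be the operator $L_n$ with $M=\infty$ and with $k$ in place of $k_n$. Its multiplier is $-h^{-\alpha}\varphi(h\theta)$, where
\[
\varphi(\xi)=\sum_{z\ne0}\Big(k\mathbf 1_{\{|z|=1\}}+\frac{|(z+Q)\setminus B_r|}{|z|^{d+\alpha}}\Big)(1-\cos\xi\cdot z).
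\]
Put $T=L-A$ and $T_n=L_n-A_n$. Then $T$ is convolution with a finite signed measure:
\[
Tf=c_Mf-\int_{|y|\ge M}\frac{f(\cdot+y)}{|y|^{d+\alpha}}dy,\qquad c_M=\int_{|y|\ge M}\frac{dy}{|y|^{d+\alpha}}.
\]

\begin{lemma}\label{lem:symbol}
The function $S(\xi)=\varphi(\xi)-c_\alpha|\xi|^\alpha$ is smooth near $0$. There is a constant $k_*=k_*(d,\alpha,r)$ such that $S(\xi)=(k-k_*)|\xi|^2+O(|\xi|^4)$.
\end{lemma}

\begin{lemma}\label{lem:tail}
The operators $T_n$ are uniformly bounded on $L^\infty$, and
\[
\|(T_n-T)f\|_\infty\le Ch^{1+s}\|f\|_{C^{1,s}},\qquad\|(T_n-T)f\|_1\le Ch\|f\|_{BV}.
\]
Moreover \eqref{H}, \eqref{consistency} and \eqref{HK} hold.
\end{lemma}

Here the norms of $C^{1,s}$ and $BV$ include the $L^\infty$ norm and the $L^1$ norm, respectively. A \emph{symbol of order $\beta$} is an even function $m$, smooth in a punctured neighborhood of $0$, with $|\partial^\gamma m(\xi)|\le C_\gamma|\xi|^{\beta-|\gamma|}$ there for all $\gamma$.

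\begin{lemma}\label{lem:kernel}
Let $m$ be a symbol of order $\beta>0$, and let $\eta$ be an even Schwartz function with $\hat\eta$ supported in $B_1$. Let $\ell$ be large and $\delta=\ell h\le1$. Define $K[m]$ by $\widehat{K[m]}(\theta)=m(h\theta)\hat\eta(\delta\theta)$. Then $K[m]$ is even, has integral zero, and satisfies
\[
|K[m](y)|\le C\ell^{-\beta}\delta^{-d}(1+|y|/\delta)^{-d-\beta},
\]
with $C$ independent of $\ell$. In particular, for fixed $\ell$ and $0<\lambda\ne\beta$,
\begin{equation}\label{kernelmoment}
\int|K[m](y)|\min\{|y|,1\}^\lambda dy\le Ch^{\min\{\beta,\lambda\}}.
\end{equation}
\end{lemma}

From now on $\beta=2-\alpha$ if $b\ne0$, and $\beta=4-\alpha$ if $b=0$. Thus $\eps_n=h^{\min\{\beta,1+s\}}$ and $\eps_n'=h^{\min\{\beta,1\}}$. By Lemma \ref{lem:symbol},
\[
m_1=\frac{S}{c_\alpha|\xi|^\alpha},\qquad m_2=-\frac{m_1}{1+m_1},\qquad m_3=-\frac{m_2}{c_\alpha|\xi|^\alpha}
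\]
are symbols of orders $\beta$, $\beta$ and $\beta-\alpha$. The multiplier of $A_n$ is $1+m_1(h\theta)$ times that of $A$, and $(1+m_1)(1+m_2)=1$.

\section{Convergence for general jumps}\label{sec:general}

Assume \eqref{H}, and suppose first that $\rho_n^\square\le\Lambda\mathbf 1_{B_R}$. Take $W_0$ from Lemma \ref{lem:barrier} with $\Lambda+1$ in place of $\Lambda$. For large $n$ we have $\rho_n+L_nW_0\le1$, so $u_n\le W_0$. Thus the $u_n^\square$ are uniformly bounded. They and their translates by vectors of length at most one are supported in a ball $\Omega$ centered at $0$, which depends only on $L,\Lambda,R$. Lemma \ref{lem:barrier} also gives a nonnegative $W\in C_c^\infty$ with
\begin{equation}\label{W}
L_nW\le-1\quad\text{in }\Omega\text{, for large }n.
\end{equation}
We keep the notation $\Omega$, $W$ in the rest of the paper.

\begin{proof}[Proof of Theorem \ref{thm:general}]
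\emph{Step 1: continuous densities.} Let $\rho\in C_c$ and let $\rho_n^\square\to\rho$ uniformly, with supports in a fixed ball. Apply Lemma \ref{lem:stability} to $(\rho_n^\square,u_n^\square,\nu_n^\square)$ and its translates. By (b) and the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $u_n^\square$ converges uniformly to some $u\in C_c$. By (a) and the Kolmogorov--Riesz theorem, we may assume that $\nu_n^\square\to\nu$ in $L^1_{loc}$.

Passing to the limit against test functions gives $\nu=\rho+Lu$, with $0\le\nu\le1$. Take the test function $\zeta(\cdot/R')$, where $\zeta$ is a cutoff equal to one near $0$. As $R'\to\infty$ its image under the adjoint of $L$ tends to zero uniformly. Hence $\int\nu=\int\rho=\lim\int\nu_n^\square$, and $\nu_n^\square\to\nu$ in $L^1$.

The function $u$ is stabilizing. Let $f$ be another stabilizing function. Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and equal one near $\overline\Omega$. Since $f\ge0$, in $\Omega$ we have
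\[
\phi_t*\rho+L\big(\chi\,(\phi_t*f)\big)\le\phi_t*\rho+L(\phi_t*f)\le1.
\]
If $\lambda>\|\rho-\phi_t*\rho\|_\infty$, then for large $n$ Proposition \ref{prop:exist}(a) applies to $\chi\,(\phi_t*f)+\lambda W$. So $u\le\phi_t*f+\lambda W$. Letting $t,\lambda\to0$ gives $u\le f$ almost everywhere. This identifies $u$ and $\nu$, so the whole sequence converges.

\emph{Step 2: general densities.} Approximate $\rho$ in $L^1$ by a nonnegative $\rho'\in C_c$, and compare with the sandpile started from $(\rho')^{::}$. Lemma \ref{lem:stability}(a) and Step 1 give (i).

For (ii), take $\rho'=\phi_t*\rho$, with limiting odometer $u^t$. Lemma \ref{lem:stability}(b) shows that $u_n^\square$ converges in $L^1$ to $u:=\lim_{t\to0}u^t$. The relations $\nu=\rho+Lu$ and $u(1-\nu)=0$ pass to the limit. If $f$ is stabilizing for $\rho$, then $\phi_t*f$ is stabilizing for $\phi_t*\rho$. Hence $u^t\le\phi_t*f$, and $u\le f$.

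The first case of (iii) is Step 1. Under \eqref{HK}, Lemma \ref{lem:stability}(b),(c) give
\[
\limsup_n\|u_n^\square-u^t\|_\infty\le C\tau+CH(\tau)\|\rho-\phi_t*\rho\|_1\quad\text{for all }\tau>0.
\]
Letting $t\to0$ and then $\tau\to0$ proves the second case.

\emph{Step 3: the converse.} Call the two limits $u$ and $\nu$. Since $|\{u_n^\square>0\}|\le\int\rho_n^\square\le C$, the convergence $u_n^\square\to u$ also holds in $L^1$. In the identity
\[
\psi_n\widehat{u_n^\square}=\widehat{\rho_n^\square}-\widehat{\nu_n^\square}
\]
the three transforms converge uniformly, and $\hat u(0)>0$. So $\psi_n$ converges uniformly near $0$, and the laws of the walks at time one are tight. Every subsequence thus has a further subsequence along which $\psi_n$ converges to a continuous $\psi$ with $\psi\hat u=\hat\rho-\hat\nu$.

If $\psi\equiv0$, then $\rho=\nu\le1$ and $u_n=0$, which is excluded. So (ii) applies along this subsequence, and $u$ has compact support. Then $\hat u$ is real analytic and is nonzero on a dense set. This determines $\psi$, and \eqref{H} follows.
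\end{proof}

Passing to the limit in Lemma \ref{lem:stability}, we obtain for densities bounded by $\Lambda\mathbf 1_{B_R}$
\begin{equation}\label{limitstab}
\|\nu-\nu'\|_1\le\|\rho-\rho'\|_1,\qquad\|u-u'\|_p\le C\|\rho-\rho'\|_p\quad(p=1,\infty).
\end{equation}

\section{Regularity of the limit}\label{sec:reg}

In the remaining sections the sandpile is $\alpha$-stable. Put $g=1-\nu$ and $f_0=1-\rho-Tu$. Then
\begin{equation}\label{obstacle}
Au=f_0-g,\qquad u\ge0,\quad g\ge0,\quad ug=0.
\end{equation}
We need two known results on the fractional obstacle problem. The first extends the optimal regularity theorem of \cite{CSS}. The second is used only for the lower bounds.

\begin{theorem}\label{thm:known}
Let $U$ be bounded and continuous on $\R^d$. Suppose that $U\ge\Psi$ and $AU\le f$ in $B_1$, and that $AU=f$ in $B_1\cap\{U>\Psi\}$.
\begin{enumerate}
\item[(a)] \cite[Theorem 6.1]{CDS} If $\Psi\in C^\gamma(B_1)$ and $f\in C^{\gamma-2s}(B_1)$ with $\gamma>1+s$, then $U\in C^{1,s}(B_{1/2})$. Its norm is bounded in terms of these two norms and $\|U\|_\infty$.
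\item[(b)] \cite[Corollary 1.4]{RTW} Suppose $f=0$ and $\Psi\in C^\gamma(B_1)$ with $\gamma>1+2s$. There are $\kappa,C>0$, depending only on $d,s,\gamma$, with the following property. For each $z\in\partial\{U>\Psi\}\cap B_{1/2}$ there are $c_0\ge0$ and a unit vector $e$ such that, in $B(z,\frac14)$,
\[
\big|(U-\Psi)(x)-c_0((x-z)\cdot e)_+^{1+s}\big|\le C(\|\Psi\|_{C^\gamma(B_1)}+\|U\|_\infty)|x-z|^{1+s+\kappa}.
\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:reg}
Let $\rho\ge0$ be bounded and compactly supported.
\begin{enumerate}
\item[(i)] If $\rho\in BV$, then $u$ and $Au$ belong to $BV$.
\item[(ii)] If $\rho$ is Lipschitz, then $u\in C^{1,s}(\R^d)$ and $g\in C^{0,1-s}(\R^d)$. The norms are bounded in terms of the support and the Lipschitz norm of $\rho$.
\item[(iii)] If $\rho\in C^2$, then $u(x+y)+u(x-y)-2u(x)\ge-C|y|^2$ for all $x,y$.
\end{enumerate}
\end{proposition}

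\begin{proof}
Part (i) follows from \eqref{limitstab} applied to translates, since $Au=\nu-\rho-Tu$.

In (ii), \eqref{limitstab} shows that $u$, and hence $f_0$, is Lipschitz. By \eqref{obstacle}, $Au\le f_0$, with equality in $\{u>0\}$. These relations hold in distributions and hence, by mollification, in the viscosity sense. Theorem \ref{thm:known}(a) with $\Psi=0$ and $\gamma=1+3s/2$ gives $u\in C^{1,s}$. The second differences of $u(\cdot+z)-u$ with step $y$ are then bounded by
\begin{equation}\label{seconddiff}
C\min\{|y|^{1+s},|z||y|^s\}.
\end{equation}
Integrating against $|y|^{-d-2s}$ gives $|Au(x+z)-Au(x)|\le C|z|^{1-s}$. So $g\in C^{0,1-s}$.

For (iii), take $\rho_n=\rho^{::}$ and $y\in h\Z^d$. Proposition \ref{prop:exist}(a) and \eqref{W} give $u_n\le\frac12(u_n(\cdot+y)+u_n(\cdot-y))+C|y|^2W$. Now let $n\to\infty$.
\end{proof}

\section{Rate of convergence of odometers}\label{sec:odo}

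Let $\rho\in C_c^{1,s}$ and $\rho_n=\rho^{::}$. Then $u,f_0\in C^{1,s}$ by Proposition \ref{prop:reg}. Fix an even Schwartz function $\eta\ge0$ with integral one, positive on $\overline{B_1}$, and with $\hat\eta$ supported in $B_1$. For example, normalize the square of the Fourier transform of $\phi_{1/2}$.

Let $\delta=\ell h$, where the large constant $\ell$ will be fixed below. The constants $C_1,C_2,C_3$ do not depend on $\ell$; the others may. We call \emph{critical} the case $b\ne0$, $\alpha=\frac23$, which is the only one with $\beta=1+s$. Put $E=K[m_1]$ in the critical case, and $E=0$ otherwise.

\begin{lemma}\label{lem:v}
There is a bounded continuous function $v=v_n$ on $\R^d$ with $\|v-u\|_\infty\le C\eps_n$ and
\begin{equation}\label{veq}
\rho+L_nv=1-(\eta_\delta+E)*g+O(\eps_n)\quad\text{uniformly}.
\end{equation}
\end{lemma}

\begin{proof}
Outside the critical case take $v=(\eta_\delta+K[m_2])*u$. Comparing multipliers gives $A_nv=\eta_\delta*Au$. The kernels are even and $u\in C^{1,s}$, so \eqref{kernelmoment} with $\lambda=1+s$ gives $\|v-u\|_\infty\le C\eps_n$.

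In the critical case take $v=\eta_\delta*u+h^\alpha K[m_3]*f_0$. The symbol $m_3$ has order $\frac23$, so the second term is $O(h^\alpha h^{2/3})=O(\eps_n)$. The first is $u+O(h^{1+s})$. Comparing multipliers gives $A_n(\eta_\delta*u)=(\eta_\delta+E)*Au$ and $A_n(h^\alpha K[m_3])=-E$.

In both cases \eqref{obstacle} yields $A_nv=\eta_\delta*f_0-(\eta_\delta+E)*g$. Finally $\eta_\delta*f_0=f_0+O(h^{1+s})$, and $T_nv=Tu+O(\eps_n)$ by Lemma \ref{lem:tail}.
\end{proof}

The term involving $g$ in \eqref{veq} is controlled by a barrier. Let $\tilde g=\min\{g,\delta^{1-s}\}$, and let $\Theta(x)$ be the average of $\tilde g$ over $B(x,\delta)$. Since $\eta>0$ on $\overline{B_1}$,
\begin{equation}\label{Theta}
0\le\delta^\alpha\Theta\le\delta^{1+s},\qquad\Theta\le C_1\,\eta_\delta*g.
\end{equation}

\begin{lemma}\label{lem:Theta}
Let $\omega(y)=\delta^{-d}(1+|y|/\delta)^{-d-1-s}$. If $\ell$ is large enough, then
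\[
\omega*g\le C_2\big(\min\{g,\eta_\delta*g\}+\delta^\alpha J_n*\Theta+\delta^{1+s}\big).
\]
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $\ell$. Put $G=\min\{g,\eta_\delta*g\}$. Since $g\in C^{0,1-s}$, we have $g(x-y)\le G(x)+O((\delta+|y|)^{1-s})$. Either $g(x-y)=\tilde g(x-y)$ or $\tilde g(x-y)=\delta^{1-s}$, and in both cases
\[
g(x-y)\lesssim G(x)+(1+|y|/\delta)^{1-s}\tilde g(x-y).
\]
Multiplying by $\omega(y)$ and integrating, we get
\[
\omega*g(x)\lesssim G(x)+\delta^\alpha\int\frac{\tilde g(x-y)}{(\delta+|y|)^{d+\alpha}}dy.
\]
The region $|y|>\min\{M,1\}/2$ contributes $O(\delta^{1+s})$.

For the other $y$, if $\ell$ is large, the ball $B(y,\delta)$ contains $\gtrsim\ell^d$ lattice points $y'$ with $(r+\sqrt d)h<|y'|<3M/4$. Each of them has $J_n(y')\ge h^d(\delta+|y|)^{-d-\alpha}$. Therefore $(\delta+|y|)^{-d-\alpha}\lesssim J_n(B(y,\delta))/|B_\delta|$. The convolution of the right-hand side with $\tilde g$ is $J_n*\Theta$.
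\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:odometer}]
\emph{A supersolution.} We claim that, for a suitable $\ell$ and some $0\le\mu\le C$,
\begin{equation}\label{absorb}
-(\eta_\delta+E)*g\le\mu\delta^\alpha L_n\Theta+C\delta^{1+s}.
\end{equation}
If $E=0$, take $\mu=0$. In the critical case Lemma \ref{lem:kernel} gives $|E|\lesssim\ell^{-4/3}\omega$, uniformly in $\ell$. Write $J_n*\Theta=L_n\Theta+a_n\Theta$. By \eqref{moments} and \eqref{Theta}, $\delta^\alpha a_n\Theta\lesssim\ell^{2/3}\eta_\delta*g$. Lemma \ref{lem:Theta} thus gives a constant $\mu\ge0$ with
\[
|E*g|\le C_3\ell^{-2/3}\,\eta_\delta*g+\mu\delta^\alpha L_n\Theta+C\delta^{1+s}.
\]
Fixing $\ell$ with $C_3\ell^{-2/3}\le1$ proves \eqref{absorb}.

By \eqref{veq} and \eqref{absorb}, $\rho+L_n(v-\mu\delta^\alpha\Theta)\le1+C\eps_n$. For a large constant $C'$, the function
\[
V^+=v-\mu\delta^\alpha\Theta+C'\eps_n(1+W)
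\]
is nonnegative and satisfies $\rho+L_nV^+\le1$ in $\Omega$. Proposition \ref{prop:exist}(a) gives $u_n\le V^+\le u+C\eps_n$.

\emph{A subsolution.} Let $D$ be the set of lattice points $x$ such that $u>0$ on $B(x,\delta)$. It is contained in $\Omega$. For $x\in D$ we have $g(x)=\Theta(x)=0$, and so $J_n*\Theta(x)=L_n\Theta(x)$. Since $|\eta_\delta+E|\le C\omega$, Lemma \ref{lem:Theta} and \eqref{veq} give a constant $\mu'$ such that
\[
\rho+L_n(v+\mu'\delta^\alpha\Theta)\ge1-C\eps_n\quad\text{on }D.
\]
A lattice point outside $D$ is within $\delta$ of a zero of $u$. At that zero $\nabla u$ vanishes too, so $u\le C\delta^{1+s}$ outside $D$. Hence, for large $C'$, the function
\[
V^-=v+\mu'\delta^\alpha\Theta-C'\eps_n(1+W)
\]
satisfies $\rho+L_nV^-\ge1$ on $D$ and $V^-\le0$ outside $D$. Proposition \ref{prop:exist}(b) gives $u_n\ge V^-\ge u-C\eps_n$.
\end{proof}

\section{Rate of convergence of the final distribution}\label{sec:fin}

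\begin{proof}[Proof of Theorem \ref{thm:final}{\rm(i)}]
The triple $(\nu-L_nu,u,\nu)$ is an $L_n$-solution. By Lemma \ref{lem:stability}(a),
\[
\|\nu_n^\square-\nu\|_1\le\|\rho_n^\square-\rho\|_1+\|(L_n-L)u\|_1.
\]
By Lemma \ref{lem:tail} and Proposition \ref{prop:reg}(i), $\|(T_n-T)u\|_1\le Ch$. It remains to estimate $(A_n-A)u$.

In this proof choose the function $\eta$ of Lemma \ref{lem:kernel} with $\hat\eta=1$ near $0$, and fix $\ell$. Then
\[
(A_n-A)u=K[m_1]*Au+A_n(u-\eta_\delta*u)-(Au-\eta_\delta*Au).
\]
Since $Au\in BV$, the last term is $O(h)$ in $L^1$.

For the middle term, write $u-\eta_\delta*u=\delta^\alpha\Gamma_\delta*Au$, where $\hat\Gamma=(\hat\eta-1)/(c_\alpha|\xi|^\alpha)$. The dyadic piece of $\Gamma$ at frequency $2^j$ has integral zero and norm $O(2^{-j\alpha})$ in $L^1((1+|y|)dy)$. Hence $\|u-\eta_\delta*u\|_1\le Ch^{1+\alpha}$. As $a_n\le Ch^{-\alpha}$, and likewise for $A_n$, the middle term is $O(h)$.

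If $\beta\ne1$, the first term is $O(\eps_n')$ by \eqref{kernelmoment} with $\lambda=1$. If $\beta=1$, then $\alpha=1$, $b\neq0$ and $\rho\in C^2$. By Proposition \ref{prop:reg}(iii), $D^2u$ is a finite measure. Write $S=\sum\xi_i\xi_jS_{ij}$ with $S_{ij}$ smooth near $0$. The first term equals $h^{2-\alpha}\sum\Gamma^{ij}_h*\partial_{ij}u$, with fixed Schwartz functions $\Gamma^{ij}$. So it is $O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}{\rm(ii)}]
Let $t=\eps_n^{1/(1+s)}\ge h$. Since $\nu\in C^{0,1-s}$, it suffices to show that $|\nu_n-\nu|\le Ct^{1-s}$ on the lattice.

Put $\bar u=\phi_t*u$. Then $\|D^2\bar u\|_\infty\le Ct^{s-1}$, and $|u_n-\bar u|\le Ct^{1+s}$ on the lattice. By \eqref{veq}, $\rho+L_nv=\nu+O(t^{1-s})$. By \eqref{moments}, $\|L_n\phi_t\|_1\le Ct^{-\alpha}$. Writing $L_n\bar u=\phi_t*L_nv+(L_n\phi_t)*(u-v)$, we obtain
\begin{equation}\label{ubar}
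\rho+L_n\bar u=\nu+O(t^{1-s}).
\end{equation}
By \eqref{moments}, the jumps with $|y|<t$ contribute $O(t^{1-s})$ to $L_n\bar u$. The jumps with $|y|\ge t$ contribute $O(t^{1-s})$ to $L_n(u_n-\bar u)$.

\emph{Lower bound.} If $u_n(x)>0$, then $\nu_n(x)=1\ge\nu(x)$. If $u_n(x)=0$, the short jumps contribute a nonnegative amount to $L_nu_n(x)$. So $L_nu_n(x)\ge L_n\bar u(x)-Ct^{1-s}$, and \eqref{ubar} gives $\nu_n(x)\ge\nu(x)-Ct^{1-s}$.

\emph{Upper bound.} Let $\Lambda$ be a large constant. If $g(x)\le\Lambda t^{1-s}$, then $\nu_n(x)\le1\le\nu(x)+\Lambda t^{1-s}$. Otherwise $g>\frac12\Lambda t^{1-s}$ in $B(x,3t)$. Then $u=0$ in this ball, and $\bar u=0$ in $B(x,2t)$.

We claim that $u_n=0$ in $B(x,t)$. Suppose $u_n(x_1)>0$ with $x_1\in B(x,t)$. Choose a constant $C'$, independent of $\Lambda$, with $C'\phi(0)t^{1+s}\ge\max|u_n-\bar u|$. The lattice function
\[
u_n-\bar u+C't^{1+s}\phi((\cdot-x_1)/t)
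\]
attains its maximum at a point $x_2\in B(x_1,t)$, and $u_n(x_2)\ge u_n(x_1)>0$. At $x_2$ we have $L_nu_n\le L_n\bar u+Ct^{1-s}$. Hence $1=\nu_n(x_2)\le1-g(x_2)+Ct^{1-s}$, which is false for large $\Lambda$.

This proves the claim. Only long jumps now contribute to $L_n(u_n-\bar u)(x)$, and \eqref{ubar} concludes the proof.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

We first produce a smooth density whose free boundary has a regular point.

\begin{lemma}\label{lem:example}
There is a nonnegative $\rho\in C_c^\infty$ with $\diam\supp u<2M$ such that, for some point $z$, unit vector $e$ and $c_0>0$,
\begin{equation}\label{regular}
u(x)=c_0((x-z)\cdot e)_+^{1+s}+o(|x-z|^{1+s}).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\min\{M,1\}/8$ and $u_*=\lambda(R^2-|x|^2)_+^{1+s}$. By Dyda's formula \cite{Dyda}, $Au_*$ coincides in $B_R$ with $q(x)=\lambda(q_2|x|^2-q_1)$, where $q_1,q_2>0$. Outside $B_R$, $Au_*(x)=\int u_*(y)|x-y|^{-d-\alpha}dy$ decreases along rays. Since $Au_*$ is continuous, $Au_*\le q$ everywhere. Also $Tu_*=c_Mu_*$ in $B_{2R}$.

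Fix $\lambda>0$ so small that $Lu_*\le1$ in $\R^d$ and $q+c_Mu_*\le\frac12$ in $B_{2R}$. Let $\chi\in C_c^\infty(B_{2R})$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_R$. For $\rho_*=\chi\,(1-q-c_Mu_*)$ we have
\[
1-\rho_*-Lu_*=\chi\,(q-Au_*)+(1-\chi)(1-Lu_*)\ge0,
\]
with equality in $B_R$. The limiting odometer $u$ of $\rho_*$ thus satisfies $u\le u_*$, and $L(u_*-u)\ge0$ in $B_R$. Suppose $u_*-u$ had a positive maximum. At a maximum point with largest first coordinate we would have $L(u_*-u)<0$. Hence $u=u_*$.

If $M=\infty$ we are done, but in general $\rho_*$ is only $C^{1,s}$. Take smooth functions $v^i\ge u_*$, bounded in $C^{1,s}$ and converging uniformly to $u_*$. For large $i$ the smooth densities $\rho^i=\chi\,(1-q-c_Mv^i)$ satisfy $0\le\rho^i\le\rho_*$. Their limiting odometers satisfy $u^i\le u_*$, and $u^i\to u_*$ uniformly by \eqref{limitstab}. By Proposition \ref{prop:reg}(ii), the functions $f^i=1-\rho^i-Tu^i$ are bounded in $C^{1,s}$.

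Solve $A\Psi^i=-f^i$ in $B_2$, with $\Psi^i=0$ outside. By the interior Schauder estimates, the $\Psi^i$ are bounded in $L^\infty(\R^d)\cap C^\gamma(B_1)$ for some $\gamma>1+2s$. So Theorem \ref{thm:known}(b) applies to $U=u^i+\Psi^i$ with uniform constants. If $c_0=0$ at every free boundary point of every $u^i$, then $u^i(x)\le C(R-|x|)^{1+s+\kappa}$ in $B_R$. The limit $u_*$ violates this bound. So some $\rho^i$ has the required property.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:odometer}]
\emph{The case $b\ne0$, $\alpha>\frac23$.} Since $\max\rho>1$, we have $u\not\equiv0$. By the classical maximum principle, $u$ is not harmonic in $\{u>0\}$. Choose $\zeta\in C_c^\infty(\{u>0\})$ with $\int u\Delta\zeta\ne0$. For large $n$, $\nu_n=1$ on $\supp\zeta$.

Riemann sums of functions in $C_c^{1,s}$ have error $O(h^{1+s})$. Using this, the symmetry of $L_n$ and \eqref{consistency}, we get
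\begin{align*}
h^d\sum u_nL_n\zeta&=h^d\sum(1-\rho)\zeta=\int uL\zeta+O(h^{1+s}),\\
h^d\sum uL_n\zeta&=\int uL\zeta+bh^{2-\alpha}\int u\Delta\zeta+O(h^{1+s}).
\end{align*}
The difference of the left-hand sides is at most $C\max|u_n-u|$ in absolute value. Since $2-\alpha<1+s$, the lower bound follows.

\emph{The remaining cases.} Take $\rho$ from Lemma \ref{lem:example}. Let $e_n(a)$ be the error $\max|u_n-u|$ for the translated density $\rho(\cdot+a)$. We claim that there is $\lambda>0$ such that $\sup_ae_n(a)>\lambda h^{1+s}$ for all large $n$.

Suppose that $e_n\le\lambda h^{1+s}$ everywhere, and let $u(x)>\lambda h^{1+s}$. The origin topples in the sandpile with density $\rho(\cdot+x)$. By \eqref{moments},
\begin{equation}\label{contr}
|\rho(x)+L_nu(x)-1|\le C\lambda h^{1-s}.
\end{equation}
Choose a signed coordinate vector $e'$ with $e\cdot e'>0$ and an integer $j>r+\sqrt d$. Put $x_0=z+jhe'$. For $0<\sigma<\frac12$ let
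\[
Df=f(\cdot+\sigma he')+f(\cdot-\sigma he')-2f.
\]
If $\lambda$ is small, then by \eqref{regular} the estimate \eqref{contr} holds at $x_0$ and at $x_0\pm\sigma he'$. So $L_nDu(x_0)\le C\lambda h^{1-s}+Ch^2$.

On the other hand, \eqref{regular} and Proposition \ref{prop:reg}(iii) give
\[
Du(z)\ge(c\sigma^{1+s}-o(1))h^{1+s},\quad Du(x_0)\le(C\sigma^2+o(1))h^{1+s},\quad Du\ge-Ch^2.
\]
Since $J_n(jhe')\ge ch^{-\alpha}$ and $a_n\le Ch^{-\alpha}$, it follows that
\[
L_nDu(x_0)\ge(c\sigma^{1+s}-C\sigma^2-o(1))h^{1-s}.
\]
Fix $\sigma$ so small that $c\sigma^{1+s}>C\sigma^2$, and then take $\lambda$ small. The two bounds are incompatible for large $n$, which proves the claim.

The function $e_n$ is $h\Z^d$-periodic, and it is continuous by Lemma \ref{lem:stability}(b). Hence $\bigcup_{n\ge N}\{e_n>\lambda n^{-1-s}\}$ is open and dense for each $N$. By Baire's theorem some $a$ belongs to all these sets. The density $\rho(\cdot+a)$ is the required example.
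\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}{\rm(iii)}]
The function $\nu$ is continuous and integrable, and it takes the value $1$. So it is not locally constant on the open set $\{\nu<1\}$. On this set $u=0$, so $\nu=\rho+Lu$ is $C^1$ there. In a small ball where $\nabla\nu\neq0$, every step function differs from $\nu$ by at least $ch$ in $L^1$. This covers the cases with $\eps_n'=h$.

Let $b\ne0$ and $\alpha>1$, and suppose that $\|\nu_n^\square-\nu\|_1=o(h^{2-\alpha})$ along a subsequence. By Theorem \ref{thm:odometer}, the functions $h^{\alpha-2}(u_n^\square-u)$ are uniformly bounded and supported in $\Omega$. Let $w$ be a weak-$*$ limit point along this subsequence. For $\zeta\in C_c^\infty$,
\[
\int(\nu_n^\square-\nu-\rho_n^\square+\rho)\zeta=\int(u_n^\square-u)L_n\zeta+\int u\,(L_n-L)\zeta.
\]
Dividing by $h^{2-\alpha}$ and using \eqref{consistency}, we get $Lw=-b\Delta u$ in $\R^d$.

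If $M=\infty$, this says $c_\alpha\hat w=-b|\theta|^{2-\alpha}\hat u$. That is impossible, because $\hat w$ is smooth and $\hat u(0)>0$. If $M<\infty$, then $L$ is convolution with a distribution whose support is $\overline{B_M}$. Convex hulls of compact supports add under convolution \cite[Theorem 4.3.3]{Hor}. Hence $\diam\supp u\ge2M$, contrary to the hypothesis.

Finally take $\rho$ from Lemma \ref{lem:example}. The functions $h^{-1-s}u(z+hy)$ converge to $U(y)=c_0(y\cdot e)_+^{1+s}$. By \eqref{seconddiff} and dominated convergence,
\[
h^{s-1}\big(Au(z-he)-Au(z)\big)\to\int\frac{U(y-e)-U(y)}{|y|^{d+\alpha}}dy<0.
\]
Since $\nu-Au$ is Lipschitz, $\nu$ varies by at least $ch^{1-s}$ along a segment of length $h$. This segment meets boundedly many cells, so $\|\nu_n^\square-\nu\|_\infty\ge ch^{1-s}$.
\end{proof}

\section{Proofs of analytical estimates}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
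Let $G(y)=(1-\chi(y))|y|^{-d-\alpha}$, where $\chi$ is a smooth radial cutoff equal to one near $0$. For every $\gamma$, the function $\Delta^N(y^\gamma G)$ is integrable when $N$ is large. So $\hat G$ is smooth away from $0$, and all its derivatives decay rapidly. By Poisson summation,
\[
\sum_zG(z)e^{-i\xi\cdot z}=\sum_{m\in\Z^d}\hat G(\xi+2\pi m),
\]
and the terms with $m\ne0$ have a smooth sum near $0$. Moreover
\[
\hat G(0)-\hat G(\xi)=c_\alpha|\xi|^\alpha-\int\chi(y)\frac{1-\cos\xi\cdot y}{|y|^{d+\alpha}}dy,
\]
and the last integral is smooth in $\xi$. The coefficients of $\varphi$ differ from $G(z)$ at finitely many sites. Hence $S$ is smooth near $0$.

The function $S$ vanishes at $0$ and is invariant under permutations and reflections of the coordinates. So it equals a multiple of $|\xi|^2$ plus $O(|\xi|^4)$. The nearest-neighbor term contributes $k|\xi|^2$ to this expansion.
\end{proof}

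\begin{proof}[Proof of Lemma \ref{lem:tail}]
Put $G_x(y)=(f(x+y)-f(x))|y|^{-d-\alpha}$. For large $n$,
\[
T_nf(x)=n^\alpha(k_n-k)\sum_{|z|=1}(f(x+hz)-f(x))-\sum_{y\in h\Z^d\setminus\{0\}}|(y+hQ)\setminus B_M|\,G_x(y).
\]
This gives the uniform bound. The first sum has a bounded coefficient. By symmetry it is $O(h^{1+s}\|f\|_{C^{1,s}})$ in $L^\infty$, and it is $O(h\|f\|_{BV})$ in $L^1$.

The second sum is the midpoint rule for $\int_{|y|\ge M}G_x=-Tf(x)$. A cell outside $B_M$ produces an error of at most $Ch^{d+1+s}|y|^{-d-\alpha}\|f\|_{C^{1,s}}$. Each of the $O(h^{1-d})$ cells that meet $\partial B_M$ produces at most $Ch^{d+1}\|f\|_{C^{1,s}}$. In $L^1(dx)$, every cell produces at most $Ch^{d+1}|y|^{-d-\alpha}\|f\|_{BV}$. Summing proves both estimates.

The multiplier of $A_n-A$ is $-h^{-\alpha}S(h\theta)$. Since $\varphi$ is bounded, $|S(\xi)-b|\xi|^2|\le C|\xi|^4$ on all of $\R^d$. Together with the estimate for $T_n-T$, this gives \eqref{H} and \eqref{consistency}. Finally $\varphi>0$ outside $2\pi\Z^d$, so $\varphi(\xi)\ge c|\xi|^\alpha$ on $[-\pi,\pi]^d$. Hence $\psi_n(\theta)\ge c|\theta|^\alpha-C$ on $[-\pi n,\pi n]^d$, which implies \eqref{HK}.
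\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
By scaling we need to bound the inverse transform of $m(\xi/\ell)\hat\eta(\xi)$. Its derivatives of order $j$ are $O(\ell^{-\beta}|\xi|^{\beta-j})$. Use a smooth dyadic partition of unity. Integration by parts bounds the inverse transform of the piece at $|\xi|\approx2^{-i}$ by
\[
C\ell^{-\beta}2^{-i(d+\beta)}(1+2^{-i}|y|)^{-N}.
\]
Summing over $i\ge0$, with $N>d+\beta$, gives the pointwise bound. The integral of $K[m]$ is zero because $m(\xi)\to0$ as $\xi\to0$. Integrating the pointwise bound gives \eqref{kernelmoment}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTW} P.~Bak, C.~Tang, and K.~Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.}, 59 (1987), 381--384.

\bibitem{BS} G.~Barles and P.~E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.}, 4 (1991), 271--283.

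\bibitem{BNST} J.~P. Borthagaray, R.~H. Nochetto, A.~J. Salgado, and C.~Torres. Monotone two-scale methods for a class of integrodifferential operators and applications. arXiv:2405.17652.

\bibitem{BP} A.~Bou-Rabee and C.~Panagiotis. Quantitative explosion and percolation of the divisible sandpile. arXiv:2609.02829.

\bibitem{BPS} A.~Bou-Rabee, Y.~Peres, and E.~Sava-Huss. Divisible sandpiles via random walks in random scenery. arXiv:2604.13968.

\bibitem{BrSt} H.~Brezis and W.~A. Strauss. Semi-linear second-order elliptic equations in $L^1$. \emph{J. Math. Soc. Japan}, 25 (1973), 565--590.

\bibitem{CDS} L.~Caffarelli, D.~De~Silva, and O.~Savin. The two membranes problem for different operators. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34 (2017), 899--932.

\bibitem{CSS} L.~Caffarelli, S.~Salsa, and L.~Silvestre. Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian. \emph{Invent. Math.}, 171 (2008), 425--461.

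\bibitem{CJR} L.~Chiarini, M.~Jara, and W.~M. Ruszel. Constructing fractional Gaussian fields from long-range divisible sandpiles on the torus. \emph{Stochastic Process. Appl.}, 140 (2021), 147--182.

\bibitem{dTEJ} F.~del Teso, J.~Endal, and E.~R. Jakobsen. Robust numerical methods for nonlocal (and local) equations of porous medium type. Part I: Theory. \emph{SIAM J. Numer. Anal.}, 57 (2019), 2266--2299.

\bibitem{Dyda} B.~Dyda. Fractional calculus for power functions and eigenvalues of the fractional Laplacian. \emph{Fract. Calc. Appl. Anal.}, 15 (2012), 536--555.

\bibitem{FHKS} U.~Freiberg, N.~Heizmann, R.~Kaiser, and E.~Sava-Huss. Internal aggregation models with multiple sources and obstacle problems on Sierpinski gaskets. arXiv:2212.11647.

\bibitem{FJ} S.~Fr\'ometa and M.~Jara. Scaling limit for a long-range divisible sandpile. \emph{SIAM J. Math. Anal.}, 50 (2018); arXiv:1507.03624.

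\bibitem{HW} R.~Han and S.~Wu. A monotone discretization for integral fractional Laplacian on bounded Lipschitz domains: pointwise error estimates under H\"older regularity. arXiv:2109.09308.

\bibitem{HWZ} R.~Han, S.~Wu, and H.~Zhou. A monotone discretization for the fractional obstacle problem. arXiv:2307.11987.

\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 2nd edition, 1990.

\bibitem{HO} Y.~Huang and A.~Oberman. Numerical methods for the fractional Laplacian: a finite difference-quadrature approach. \emph{SIAM J. Numer. Anal.}, 52 (2014), 3056--3084.

\bibitem{LP1} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.}, 30 (2009), 1--27.

\bibitem{LP2} L.~Levine and Y.~Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.}, 111 (2010), 151--219.

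\bibitem{Lucas} C.~Lucas. The limiting shape for drifted internal diffusion limited aggregation is a true heat ball. \emph{Probab. Theory Related Fields}, 159 (2014), 197--235.

\bibitem{NOS} R.~H. Nochetto, E.~Ot\'arola, and A.~J. Salgado. Convergence rates for the classical, thin and fractional elliptic obstacle problems. arXiv:1410.2184.

\bibitem{PS} W.~Pegden and C.~K. Smart. Convergence of the Abelian sandpile. \emph{Duke Math. J.}, 162 (2013), 627--642.

\bibitem{RTW} X.~Ros-Oton, C.~Torres-Latorre, and M.~Weidner. Semiconvexity estimates for nonlinear integro-differential equations. arXiv:2306.16751.

\end{thebibliography}

\end{document}
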